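\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cran}{\operatorname{\overline{ran}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
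\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On rigidity of infinite exchangeable matrices and tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when rotational symmetry of one finite corner forces an infinite
exchangeable array to be rotatable. Newman showed that three coordinates
suffice for sequences. We prove that a corner of fixed size also suffices
for matrices, and that no finite corner suffices for tensors of order three
or more. For separately exchangeable matrices with entries in $\R^q$, the
least sufficient size is exactly $\max(3,q)$. A jointly exchangeable real
matrix is orthogonally invariant, and a jointly exchangeable Hermitian matrix
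is unitarily invariant, as soon as its $5\times5$ corner is; the $3\times3$
corner is not enough. No moment, rank or ergodicity assumption is made. Thus
the classification theorems of Aldous, Kallenberg, Pickrell and
Olshanski--Vershik hold under a finite-dimensional symmetry hypothesis, and
each ergodic unitarily invariant law is determined among all exchangeable
laws by its $5\times5$ corner. The main tool is a rigidity theorem for
kernels: if pairs of rows and pairs of columns are Gaussian, then the kernel
is a Gaussian bilinear form plus independent Gaussian noise.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns infinite random matrices $X=(X_{ij})_{i,j\geq1}$. Such a
matrix is \textit{separately exchangeable} if its law is unchanged by
permuting the rows and by permuting the columns. It is \textit{jointly
exchangeable} if its law is unchanged when one permutation is applied to
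both. By the Aldous--Hoover theorem \cite{aldous81,hoover79}, see
\cite[Theorem~7.22 and Corollary~7.23]{kallenberg05}, these are in law the
matrices
\begin{equation}\label{E: AH_separate}
    X_{ij}=f(\alpha,\xi_i,\xi'_j,\zeta_{ij})
\end{equation}
and, respectively,
\begin{equation}\label{E: AH_joint}
    X_{ij}=f(\alpha,\xi_i,\xi_j,\zeta_{\{i,j\}})\quad(i\neq j),
    \qquad X_{ii}=h(\alpha,\xi_i).
\end{equation}
Here the variables $\alpha,\xi_i,\xi'_j,\zeta_{ij},\zeta_{\{i,j\}}$ are
independent and uniform on $I=[0,1]$, and $f,h$ are arbitrary measurable
functions.

An array is \textit{rotatable} if the permutations may be replaced by
orthogonal transformations of finitely many indices. The arbitrary functions
above then collapse to explicit Gaussian forms. For sequences this is
Freedman's theorem \cite{freedman62}. For separately rotatable matrices the
form was conjectured by Dawid \cite{dawid78} and established by Aldous
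\cite{aldous81} and Kallenberg \cite{kallenberg88}, who also treated the
joint case. Pickrell \cite{pickrell91} and Olshanski and Vershik
\cite{ov96} classified the unitarily invariant Hermitian matrices, and
Kallenberg \cite{kallenberg95} the rotatable arrays of every order. All of
these theorems assume symmetry in every dimension. Our question is whether,
for an exchangeable array, symmetry of a single finite corner is enough.

For sequences the question was recently settled by Newman \cite{newman},
following work on Gaussian marginals in \cite{newmanG,zhengzhou}. We record
his result together with Freedman's, since we use both. Gaussian laws are
allowed to be degenerate throughout.

\begin{theorem}[Freedman \cite{freedman62}; Newman
{\cite[Theorem~1.18 and Proposition~1.20]{newman}}]\label{T: sequences}
For an infinite exchangeable sequence $Z$ of real random variables, the
following are equivalent: $Z$ is rotatable; the directing measure of $Z$ is
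almost surely a centered Gaussian law; $(Z_1,Z_2,Z_3)$ is spherically
symmetric. There is a nonrotatable infinite exchangeable sequence with
$(Z_1,Z_2)$ spherically symmetric.
\end{theorem}

Newman's proof rests on the identifiability of a one-parameter family of
mixtures. Nothing of the kind is available for matrices. A rotatable matrix
attaches to each row a latent Gaussian vector of arbitrary, possibly
infinite, dimension, and $n$ columns reveal only $n$ linear combinations of
that vector. It is therefore not clear that a corner of bounded size can
detect Gaussianity. We show that for matrices it can, and that for tensors
this obstruction is real. Table~\ref{Tab: thresholds} summarizes the
results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Exchangeable array & Least sufficient size & Reference\\
\hline
Sequence & $3$ & \cite{newman}\\
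Matrix, separately, entries in $\R^q$ & $\max(3,q)$
    & Theorem~\ref{T: separate}\\
Matrix, jointly, positive semidefinite & $3$ & Corollary~\ref{C: psd}\\
Matrix, jointly, real or Hermitian & $4$ or $5$ & Theorem~\ref{T: joint}\\
Tensor of order $d\geq3$ & none & Theorem~\ref{T: tensor}\\
\hline
\end{tabular}
\medskip
\caption{Size of the corner whose symmetry forces rotatability.}
\label{Tab: thresholds}
\end{table}

Local-to-global statements for exchangeable matrices are familiar from
quasirandom graphs \cite{cgw89} and finitely forcible graphons
\cite{lovaszszegedy11}. There, finitely many statistics are prescribed and
identify one ergodic law. Here only a symmetry of the corner is prescribed,
and the conclusion places the matrix in an infinite-dimensional family of
laws or among their mixtures.

\subsection{Kernels with Gaussian sections}\label{SS: kernel_intro}

Let $P:(x,y)\mapsto P_{x,y}$ be a measurable probability kernel from $I^2$
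to $\R^q$. One should think of $P_{x,y}$ as the law of the entry
\eqref{E: AH_separate} given $\alpha$, $\xi_i=x$ and $\xi'_j=y$. The joint
laws of $n$ rows and of $n$ columns are
\begin{equation*}
    R_{x_1,\ldots,x_n}:=\int_I P_{x_1,y}\otimes\cdots\otimes P_{x_n,y}\,dy,
    \qquad
    C_{y_1,\ldots,y_n}:=\int_I P_{x,y_1}\otimes\cdots\otimes P_{x,y_n}\,dx.
\end{equation*}
We write $L^2$ for real $L^2(I)$ and regard its elements as random variables
on $I$. A \textit{Gaussian space} is a closed subspace of $L^2$ whose
elements are all centered Gaussian.

\begin{definition}
The kernel $P$ is $n$-Gaussian if $R_{x_1,\ldots,x_n}$ and
$C_{y_1,\ldots,y_n}$ are centered Gaussian laws for almost all $n$-tuples.
It is bilinear Gaussian if there are Gaussian spaces $H,H'$, functions
$K_1,\ldots,K_q\in H\otimes H'\subset L^2(I^2)$ and a constant covariance
matrix $\Gamma$ such that, with $K=(K_1,\ldots,K_q)$,
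\begin{equation*}
    P_{x,y}=\cN\bigl(K(x,y),\Gamma\bigr)
    \quad\text{for almost every }(x,y).
\end{equation*}
\end{definition}

\begin{theorem}\label{T: kernel}
Every $\max(2,q)$-Gaussian kernel from $I^2$ to $\R^q$ is bilinear Gaussian.
\end{theorem}

The number $\max(2,q)$ is optimal for every $q$; see
Remark~\ref{R: kernel_sharp}. Its independence of the dimensions of $H$ and
$H'$ is what makes a corner of fixed size sufficient below.

\subsection{Separately exchangeable matrices}\label{SS: separate_intro}

Let $X$ have entries in $\R^q$, and let $X^{m,n}=(X_{ij})_{i\leq m,j\leq n}$
be its $m\times n$ corner. We call this corner \textit{spherical} if
$UX^{m,n}U'$ has the law of $X^{m,n}$ for all $U\in O(m)$ and $U'\in O(n)$,
acting on each of the $q$ components. The matrix is \textit{separately
rotatable} if all its corners are spherical.

\begin{theorem}\label{T: separate}
Let $q\geq1$ and $r=\max(2,q)$.
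\begin{enumerate}
\item[(a)] Let $X$ be separately exchangeable with entries in $\R^q$. If the
    law of $X^{r,3}$ is invariant under $O(3)$ acting on the columns, and
    the law of $X^{3,r}$ is invariant under $O(3)$ acting on the rows, then
    $X$ is separately rotatable.
\item[(b)] Sphericity of $X^{m,n}$ implies separate rotatability for every
    such $X$ if and only if $\min(m,n)\geq\max(3,q)$.
\end{enumerate}
\end{theorem}

For real matrices, then, the $2\times3$ and $3\times2$ corners together
suffice, whereas sphericity of every corner with two columns does not.

\subsection{Orthogonal and unitary invariance}\label{SS: joint_intro}

We call the corner $X^{k,k}$ of a real matrix \textit{invariant} if
$UX^{k,k}U^{\mathsf T}$ has the law of $X^{k,k}$ for all $U\in O(k)$, and we
call $X$ \textit{jointly rotatable} if this holds for all $k$. Unitary
invariance of a Hermitian matrix and of its corners is defined in the same
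way with $U(k)$. The following is our main result.

\begin{theorem}\label{T: joint}
\begin{enumerate}
\item[(a)] Let $X$ be a jointly exchangeable real matrix, not necessarily
    symmetric. If $X^{5,5}$ is invariant, then $X$ is jointly rotatable.
    More precisely, for almost every value of $\alpha$ in
    \eqref{E: AH_joint}, the conditional law of $X$ is that of
    \begin{equation}\label{E: model}
        c\,\delta_{ij}+\sigma G_{ij}+\sigma'G_{ji}
        +\sum_{k,l}A_{kl}\bigl(g_{ik}g_{jl}-\delta_{ij}\delta_{kl}\bigr),
    \end{equation}
    where all $G_{ij}$ and $g_{ik}$ are independent standard Gaussian
    variables, and the real coefficients depend on $\alpha$ and satisfy
    $\sum_{k,l}A_{kl}^2<\infty$.
\item[(b)] A jointly exchangeable Hermitian matrix whose $5\times5$ corner
    is unitarily invariant is unitarily invariant.
\end{enumerate}
\end{theorem}

\begin{remark}
Formula~\eqref{E: model} is Kallenberg's representation of jointly rotatable
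matrices \cite{kallenberg88}. What is new is that it follows from the
symmetry of one $5\times5$ corner. The proof does not use any of the
classification theorems for matrices cited above.

Neither part holds with $3$ in place of $5$
(Example~\ref{Ex: three}). We have not been able to decide whether $4$
suffices.
\end{remark}

For Gram matrices we obtain the exact threshold.

\begin{corollary}\label{C: psd}
Let $W$ be a jointly exchangeable real symmetric matrix, all of whose square
corners are positive semidefinite. If $W^{3,3}$ is invariant, then $W$ is
jointly rotatable. Invariance of $W^{2,2}$ is not sufficient.
\end{corollary}

\subsection{Extendibility of invariant ensembles}\label{SS: extension_intro}

An \textit{extension} of a law $Q$ on $k\times k$ matrices is the law of an
infinite jointly exchangeable matrix whose $k\times k$ corner has law $Q$.
No further symmetry is required of an extension.

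\begin{corollary}\label{C: rigidity}
Let $k\geq5$, and let $Q$ be an $O(k)$-invariant law on real symmetric
$k\times k$ matrices or a $U(k)$-invariant law on Hermitian ones.
\begin{enumerate}
\item[(a)] Two extensions of $Q$ coincide if their diagonal sequences have
    the same law.
\item[(b)] If the first two diagonal entries are independent under $Q$, then
    $Q$ has at most one extension.
\item[(c)] Under the hypothesis of (b), let $X^{(N)}$ be jointly
    exchangeable $N\times N$ matrices whose $k\times k$ corners converge in
    law to $Q$. Then $Q$ has an extension, and $X^{(N)}$ converges to it in
    the sense of finite-dimensional distributions.
\end{enumerate}
\end{corollary}

Part (a) transfers the rigidity theorems of \cite{newman} from sequences to
matrices. For example, a scale mixture of Gaussian orthogonal ensembles is
determined by its $5\times5$ corner. Part (b) covers every ergodic unitarily
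invariant law, because such a law has an iid diagonal
\cite[Theorem~2.1]{ov96}. We also obtain a nonexistence result.

\begin{corollary}\label{C: wishart}
Let $k\geq5$ and $\nu>k-1$. The Wishart law on positive definite
$k\times k$ matrices, with density proportional to
$(\det w)^{(\nu-k-1)/2}e^{-\tr w/2}$, has an extension if and only if $\nu$
is an integer. The extension is then unique.
\end{corollary}

\subsection{Tensors}\label{SS: tensor_intro}

For real arrays indexed by $\N^d$, separate exchangeability and rotatability
refer to transformations chosen independently in each of the $d$ index
positions, and the joint notions to one transformation acting in all
positions. The $n$-corner is the restriction to $\{1,\ldots,n\}^d$. An array
is \textit{dissociated} if, for every $n$, its $n$-corner is independent of
its restriction to $\{n+1,n+2,\ldots\}^d$.

\begin{theorem}\label{T: tensor}
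For every $d\geq3$ there is a dissociated, separately rotatable array
$X^\circ$ on $\N^d$ with the following property. For every $n$, some
dissociated, separately exchangeable array has the same $n$-corner law as
$X^\circ$ and is not separately rotatable. The same statement holds for
symmetric arrays, with ``jointly'' in place of ``separately''.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{S: kernel} proves Theorem~\ref{T: kernel}.
Section~\ref{S: separate} deduces Theorem~\ref{T: separate}(a) and
Corollary~\ref{C: psd}. Section~\ref{S: joint} proves Theorem~\ref{T: joint}
and Corollaries~\ref{C: rigidity} and~\ref{C: wishart}.
Section~\ref{S: obstructions} proves Theorem~\ref{T: separate}(b) and
Theorem~\ref{T: tensor}.

\section{Rigidity of kernels with Gaussian sections}\label{S: kernel}

The heart of Theorem~\ref{T: kernel} is the case $q=1$. We tilt the law of
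the column variable $y$ by the exponential of $s$ times the entry in a fixed
row. For a bilinear Gaussian kernel, this tilt translates every $u\in H'$
by an amount proportional to $s$. We recover that property from the
hypothesis in two steps. Gaussianity of pairs of columns shows that every
power of $u$ is a linear combination of conditional moments of single
entries (Lemma~\ref{L: powers}). Gaussianity of pairs of rows then shows
that the central moments of $u$ under the tilt are bounded polynomials in
$s$, hence constants (Lemma~\ref{L: translation}). The translation property
forces $u$ to be Gaussian, and it also identifies the noise.

\subsection{Preliminaries}

For $K\in L^2(I^2)$, the corresponding sans-serif letter denotes the
operator
\begin{equation*}
    \sK f(x)=\int_IK(x,y)f(y)\,dy,
    \qquad\text{so that}\qquad
    \sK^*g(y)=\int_Ig(x)K(x,y)\,dx.
\end{equation*}
We write $\cran\sK$ for the closure of its range.

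\begin{lemma}\label{L: hs}
Let $K\in L^2(I^2)$.
\begin{enumerate}
\item[(a)] $K\in\cran\sK\otimes\cran\sK^*$, and $K(x,\cdot)\in\cran\sK^*$
    for almost every $x$.
\item[(b)] If $\ip{K(x,\cdot)}{K(x',\cdot)}=0$ for almost every $(x,x')$,
    then $K=0$.
\item[(c)] If $\cran\sK$ is a Gaussian space and $x$ is uniform on $I$, then
    the law of $K(x,\cdot)$ in $L^2$ has support $\cran\sK^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K(x,y)=\sum_ks_ku_k(x)v_k(y)$, where $s_k>0$, $\sum s_k^2<\infty$,
and $(u_k)$, $(v_k)$ are orthonormal bases of $\cran\sK$ and $\cran\sK^*$.
This gives (a). The hypothesis of (b) says that $\sK\sK^*=0$.

In (c) the $u_k$ are independent standard Gaussian variables. Given
$v=\sum c_kv_k$ and $\varepsilon>0$, choose $n$ with
$\sum_{k>n}(s_k^2+c_k^2)<\varepsilon$. The events
$\sum_{k\leq n}(s_ku_k-c_k)^2<\varepsilon$ and
$\sum_{k>n}(s_ku_k-c_k)^2<\varepsilon$ are independent and have positive
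probability, the second by Markov's inequality. On their intersection,
$\norm{K(x,\cdot)-v}^2<2\varepsilon$.
\end{proof}

Until Subsection~\ref{SS: vector}, $P$ is a $2$-Gaussian kernel from $I^2$
to $\R$. By marginalization, $R_x=\cN(0,V(x))$ and $C_y=\cN(0,V'(y))$ almost
everywhere, for finite measurable functions $V,V'$. We write $G$ for a
standard Gaussian variable. Integrability comes for free.

\begin{lemma}\label{L: moments}
The functions $V$ and $V'$ lie in $L^p(I)$ for every $p<\infty$, and the law
$\iint P_{x,y}\,dx\,dy$ has finite moments of all orders.
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be independent and uniform, and given them let $Y$ have law
$P_{\xi,\xi'}$. Choose $b$ with $\PP(V'(\xi')>b)\leq0.1$. Since
$\PP(|G|\geq\frac12)>0.6$ and $\xi'$ is independent of $\xi$,
\begin{equation*}
    \PP\bigl(Y^2\geq V(\xi)/4,\ V'(\xi')\leq b\bigm|\xi\bigr)\geq\tfrac12.
\end{equation*}
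Hence, for every $n\geq1$,
\begin{equation*}
    \EE\bigl[(V(\xi)/4)^n\bigr]
    \leq2\,\EE\bigl[Y^{2n};\,V'(\xi')\leq b\bigr]
    \leq2b^n\,\EE G^{2n}.
\end{equation*}
Finally,
$\EE Y^{2n}=\EE V(\xi)^n\,\EE G^{2n}=\EE V'(\xi')^n\,\EE G^{2n}$.
\end{proof}

For integers $a\geq0$ put
\begin{equation*}
    M_a(x,y):=\int_\R t^a\,P_{x,y}(dt),\qquad K:=M_1,\qquad
    k^x:=K(x,\cdot),\qquad k_y:=K(\cdot,y).
\end{equation*}
By Lemma~\ref{L: moments}, each $M_a$ lies in $L^2(I^2)$. Jensen's
inequality gives $\norm{k^x}^2\leq V(x)$ and $\norm{k_y}^2\leq V'(y)$. In
particular, every $u=\sK^*g$ satisfies $|u|\leq\norm{g}(V')^{1/2}$ and has
finite moments of all orders.

\subsection{What pairs of columns say}

\begin{lemma}\label{L: powers}
For every $u\in\ran\sK^*$ and every integer $a\geq0$ there is $g_a\in L^2$
such that
\begin{equation*}
    u(y)^a=\int_Ig_a(x)M_a(x,y)\,dx\quad\text{for almost every }y.
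\end{equation*}
\end{lemma}

\begin{proof}
For $a=0$ take $g_0=1$. Let $a\geq1$ and $u=\sK^*g$. Define the Hermite
polynomials by $e^{st-s^2v/2}=\sum_bs^b\He_b(t;v)/b!$. There are constants
$c_{a,j}$ with
\begin{equation}\label{E: hermite}
    t^a=\He_a(t;v)+\sum_{1\leq j\leq a/2}c_{a,j}\,v^j\He_{a-2j}(t;v).
\end{equation}
If $(Y,Y')$ is centered Gaussian with variances $v,v'$ and covariance
$\rho$, the generating function gives the classical identity
$\EE[\He_b(Y;v)\He_c(Y';v')]=\delta_{bc}\,b!\,\rho^b$.

Put $L_b(x,y):=\int\He_b(t;V'(y))\,P_{x,y}(dt)$, which lies in $L^2(I^2)$ by
Lemma~\ref{L: moments}. For almost every $(y,y')$, the law $C_{y,y'}$ is
centered Gaussian with variances $V'(y),V'(y')$ and covariance
$\ip{k_y}{k_{y'}}$. Therefore
\begin{equation*}
    \int_IL_b(x,y)L_c(x,y')\,dx=\delta_{bc}\,b!\,\ip{k_y}{k_{y'}}^b.
\end{equation*}
It follows that the operators $\sL_b$ have mutually orthogonal ranges, and
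that
\begin{equation*}
    \norm{\sL_af}^2
    =a!\,\Bigl\lVert\int_If(y)\,k_y^{\otimes a}\,dy\Bigr\rVert_{L^2(I^a)}^2,
    \qquad f\in L^2.
\end{equation*}
Since $u(y)^a=\ip{g^{\otimes a}}{k_y^{\otimes a}}$, the Cauchy--Schwarz
inequality yields $|\ip{f}{u^a}|\leq\norm{g}^a\norm{\sL_af}$. Thus
$\sL_af\mapsto\ip{f}{u^a}$ is a well-defined bounded linear functional on
$\ran\sL_a$. It is represented by some $g_a\in\cran\sL_a$, and then
$\sL_a^*g_a=u^a$. By orthogonality of the ranges, $\sL_b^*g_a=0$ for
$b\neq a$. Now \eqref{E: hermite} gives
\begin{equation*}
    \sM_a^*g_a
    =\sL_a^*g_a+\sum_{1\leq j\leq a/2}c_{a,j}\,(V')^j\,\sL_{a-2j}^*g_a
    =u^a.\qedhere
\end{equation*}
\end{proof}

\subsection{What pairs of rows say}

Call $x$ \textit{regular} if $R_x=\cN(0,V(x))$ and $R_{x,x'}$ is centered
Gaussian for almost every $x'$. Almost every $x$ is regular. For such $x$
and $s\in\R$, define
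\begin{equation*}
    \psi_s(x,y):=\int_\R e^{st-s^2V(x)/2}\,P_{x,y}(dt).
\end{equation*}
Then $\psi_s(x,\cdot)$ is a probability density on $I$, and
$\norm{\psi_s(x,\cdot)}^2\leq e^{s^2V(x)}$ by Jensen's inequality. We write
$\EE_{x,s}$ for integration against this density.

The covariance of the two coordinates under $R_{x,x'}$ is
$\Sigma(x,x'):=\langle k^x,k^{x'}\rangle$. Exponential tilting of one
coordinate of a Gaussian pair translates the other. Hence, for regular $x$,
almost every $x'$ and all $s$,
\begin{equation}\label{E: tilt}
    \int_I\psi_s(x,y)\,P_{x',y}\,dy=\cN\bigl(s\Sigma(x,x'),V(x')\bigr).
\end{equation}

\begin{lemma}\label{L: translation}
The space $H':=\cran\sK^*$ is Gaussian. For regular $x$, $s\in\R$ and
$u\in H'$,
\begin{equation}\label{E: translation}
    \EE_{x,s}[e^u]=\exp\bigl(s\ip{u}{k^x}+\tfrac12\norm{u}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix a regular $x$, let $u=\sK^*g$, and put
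$m:=\ip{u}{k^x}=\int g(x')\Sigma(x,x')\,dx'$. By Lemma~\ref{L: powers},
Fubini's theorem and \eqref{E: tilt},
\begin{equation*}
    \EE_{x,s}[u^a]
    =\int_Ig_a(x')\,
        \EE\Bigl[\bigl(s\Sigma(x,x')+V(x')^{1/2}G\bigr)^a\Bigr]\,dx'.
\end{equation*}
This is a polynomial in $s$. Its coefficients are finite by
Lemma~\ref{L: moments}, because $\Sigma(x,x')^2\leq V(x)V(x')$. By the
binomial theorem, $\EE_{x,s}[(u-sm)^a]$ is also a polynomial in $s$.

We claim that the latter polynomial is bounded. Let $p\geq1$. Jensen's
inequality for $P_{x',y}$ and \eqref{E: tilt} give, for almost every $x'$,
\begin{equation*}
    \EE_{x,s}\bigl[|k^{x'}-s\Sigma(x,x')|^p\bigr]
    \leq V(x')^{p/2}\,\EE|G|^p.
\end{equation*}
Since $u-sm=\int g(x')\bigl(k^{x'}-s\Sigma(x,x')\bigr)\,dx'$, Minkowski's
inequality gives
\begin{equation*}
    \EE_{x,s}\bigl[|u-sm|^p\bigr]^{1/p}
    \leq\bigl(\EE|G|^p\bigr)^{1/p}\int_I|g(x')|\,V(x')^{1/2}\,dx',
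\end{equation*}
and the right-hand side is finite and independent of $s$. A bounded
polynomial is constant, so $\EE_{x,s}[(u-sm)^a]=\int u^a\,dy$ for all $a$
and $s$. Equivalently,
\begin{equation}\label{E: shifted_moments}
    \EE_{x,s}[u^a]=\int_I\bigl(u(y)+s\ip{u}{k^x}\bigr)^a\,dy.
\end{equation}

The left-hand side equals
$e^{-s^2V(x)/2}\iint e^{st}u(y)^a\,P_{x,y}(dt)\,dy$. It may be
differentiated under the integral sign, as $R_x$ is Gaussian and
$u^a\in L^2$. Differentiating \eqref{E: shifted_moments} at $s=0$, we get
\begin{equation*}
    \ip{k^x}{u^a}=a\ip{k^x}{u}\int_Iu^{a-1}\,dy,\qquad a\geq1.
\end{equation*}
Multiply by $g(x)$ and integrate over $x$. The result is the Gaussian moment
recursion
\begin{equation*}
    \int_Iu^{a+1}\,dy=a\norm{u}^2\int_Iu^{a-1}\,dy,\qquad a\geq1.
\end{equation*}
Also $\int u\,dy=0$, since almost every $R_x$ is centered. Gaussian laws are
determined by their moments, so $u$ has law $\cN(0,\norm{u}^2)$. Limits in
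$L^2$ of centered Gaussian variables are centered Gaussian, so $H'$ is a
Gaussian space.

By \eqref{E: shifted_moments}, the law of $u\in\ran\sK^*$ under $\EE_{x,s}$
is $\cN(s\ip{u}{k^x},\norm{u}^2)$, which gives \eqref{E: translation} for
these $u$. The identity extends to $H'$ because $u\mapsto e^u$ is continuous
from a Gaussian space into $L^2$ and $\psi_s(x,\cdot)\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: kernel} for $q=1$]
Fix $s$, and put
$\widetilde\psi_s(x,y):=\exp\bigl(sK(x,y)-\frac12s^2\norm{k^x}^2\bigr)$. By
Lemma~\ref{L: hs}(a), $k^x\in H'$ for almost every $x$. For almost every
$(x,x')$, each of the inner products
\begin{equation*}
    \ip{\psi_s(x,\cdot)}{\psi_s(x',\cdot)},\qquad
    \bigl\langle\psi_s(x,\cdot),\widetilde\psi_s(x',\cdot)\bigr\rangle,\qquad
    \bigl\langle\widetilde\psi_s(x,\cdot),\widetilde\psi_s(x',\cdot)\bigr\rangle
\end{equation*}
equals $e^{s^2\Sigma(x,x')}$. For the first this follows from
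\eqref{E: tilt}, for the second from \eqref{E: translation} with
$u=sk^{x'}$, and for the third from the Gaussianity of $H'$. Hence the
sections of $\rho:=\psi_s-\widetilde\psi_s$ at $x$ and $x'$ are orthogonal
for almost every $(x,x')$. Lemma~\ref{L: hs}(b), applied to
$\rho(x,y)/(1+\norm{\rho(x,\cdot)})$, shows that $\rho=0$ almost everywhere.

Consequently, for almost every $(x,y)$ and all rational $s$,
\begin{equation*}
    \int_\R e^{st}\,P_{x,y}(dt)
    =\exp\Bigl(sK(x,y)+\tfrac12s^2\bigl(V(x)-\norm{k^x}^2\bigr)\Bigr).
\end{equation*}
So $P_{x,y}$ is Gaussian with mean $K(x,y)$, and its variance depends only
on $x$. The hypothesis is symmetric in rows and columns. Hence the variance
also depends only on $y$, and is almost everywhere constant. For the same
reason $H:=\cran\sK$ is a Gaussian space. Finally, $K\in H\otimes H'$ by
Lemma~\ref{L: hs}(a).
\end{proof}

\subsection{Vector entries}\label{SS: vector}

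\begin{proof}[Proof of Theorem~\ref{T: kernel} for $q\geq2$]
For $\theta\in\mathbb Q^q$, the image of $P$ under $t\mapsto\ip{\theta}{t}$
is a $2$-Gaussian kernel. By the scalar case, for almost every $(x,y)$ all
rational projections of $P_{x,y}$ are Gaussian, with variances that do not
depend on $(x,y)$. Continuity of characteristic functions gives
$P_{x,y}=\cN(K(x,y),\Gamma)$ with $\Gamma$ constant. The scalar case also
shows that $K_j\in L^2(I^2)$ and that $H_j:=\cran\sK_j$ and
$H_j':=\cran\sK_j^*$ are Gaussian spaces for $1\leq j\leq q$. It remains to
prove that these spaces are jointly Gaussian.

Take $q$ vectors with joint law $R_{x_1,\ldots,x_q}$, and add the $j$th
coordinate of the $j$th vector over $j\leq q$. The sum has characteristic
function
\begin{equation*}
    t\longmapsto e^{-t^2\tr\Gamma/2}\int_Ie^{itw(y)}\,dy,
    \qquad w:=K_1(x_1,\cdot)+\cdots+K_q(x_q,\cdot).
\end{equation*}
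Since $P$ is $q$-Gaussian, $w$ is centered Gaussian for almost every
$(x_1,\ldots,x_q)$. By Lemma~\ref{L: hs}(c) and independence, the law of
$(K_j(x_j,\cdot))_{j\leq q}$ has support $H'_1\times\cdots\times H'_q$. The
centered Gaussian elements form a closed subset of $L^2$. Therefore the
closure $H'$ of $H'_1+\cdots+H'_q$ is a Gaussian space. By symmetry, so is
the closure $H$ of $H_1+\cdots+H_q$, and each $K_j$ lies in $H\otimes H'$.
\end{proof}

\section{Separately exchangeable matrices}\label{S: separate}

Theorem~\ref{T: sequences} converts three rotatable columns into Gaussianity
of the row laws, and likewise with rows and columns interchanged.
Theorem~\ref{T: kernel} then does the rest. We first put
Theorem~\ref{T: sequences} in vector form.

\begin{lemma}\label{L: vector_three}
Let $Z_1,Z_2,\ldots$ be random vectors in $\R^p$ that are conditionally iid
with law $\eta$ given some $\sigma$-field. If the law of $(Z_1,Z_2,Z_3)$ is
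invariant under $O(3)$ acting on the index, then $\eta$ is almost surely
centered Gaussian.
\end{lemma}

\begin{proof}
For $\theta\in\mathbb Q^p$, the sequence $(\ip{\theta}{Z_j})_j$ is
exchangeable with a spherical triple, and its directing measure is the
corresponding projection of $\eta$. By Theorem~\ref{T: sequences}, almost
surely all rational projections of $\eta$ are centered Gaussian. Then $\eta$
has finite second moments, and its characteristic function is Gaussian on
$\mathbb Q^p$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: separate}(a)]
Represent $X$ by \eqref{E: AH_separate}, and let $P_{x,y}$ be the law of
$f(\alpha,x,y,\zeta)$ for uniform $\zeta$. This kernel depends on $\alpha$.
Given $\alpha,\xi_1,\ldots,\xi_r$, the vectors $Z_j=(X_{1j},\ldots,X_{rj})$
are iid with law $R_{\xi_1,\ldots,\xi_r}$. By Lemma~\ref{L: vector_three},
this law is almost surely centered Gaussian. The same argument applies to
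$C_{\xi'_1,\ldots,\xi'_r}$. By Fubini's theorem, $P$ is $r$-Gaussian for
almost every $\alpha$.

Fix such an $\alpha$. By Theorem~\ref{T: kernel}, $P$ is bilinear Gaussian.
Expand $K$ in orthonormal bases $(u_k)$ of $H$ and $(v_l)$ of $H'$, with
coefficients $A_{kl}\in\R^q$. The conditional law of $X$ is then that of
\begin{equation*}
    \sum_{k,l}A_{kl}\,u_k(\xi_i)\,v_l(\xi'_j)+G_{ij},
\end{equation*}
where the $G_{ij}$ are iid $\cN(0,\Gamma)$ and independent of
$(\xi,\xi')$. The variables $u_k(\xi_i)$ and $v_l(\xi'_j)$ are independent
and standard Gaussian. Rotating the indices $i$ or $j$ thus preserves the
joint law of all ingredients, and the conditional law of $X$ is separately
rotatable. So is its average over $\alpha$.
\end{proof}

The next proof samples Gaussian vectors with a given random covariance, as
in the treatment of the Dovbysh--Sudakov theorem in \cite{austin15}.

\begin{proof}[Proof of Corollary~\ref{C: psd}]
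Given $W$, let the rows of $X$ be independent centered Gaussian sequences
with covariance $W$. Then $X$ is separately exchangeable. Its $3\times3$
corner is invariant under rotations of the rows by Gaussianity, and under
rotations of the columns because $W^{3,3}$ is invariant. By
Theorem~\ref{T: separate}(a), $X$ is separately rotatable. Since
$W_{jl}=\lim_m\frac1m\sum_{i\leq m}X_{ij}X_{il}$ almost surely, $W$ is
jointly rotatable.

For the last assertion, let $Z$ be the nonrotatable sequence of
Theorem~\ref{T: sequences}, with directing measure $\eta$, and put
$W_{ij}=Z_iZ_j$. Then $W^{2,2}$ is invariant. The directing measure of
$(W_{1j})_{j\geq2}$ is the dilation of $\eta$ by $Z_1$. With positive
probability $\eta$ is not centered Gaussian. In that case
$\eta\neq\delta_0$, so $Z_1\neq0$ with positive conditional probability.
Hence $(W_{1j})_{j\geq2}$ is not rotatable, and $W$ is not jointly
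rotatable.
\end{proof}

\section{Jointly exchangeable matrices}\label{S: joint}

Of the five indices in Theorem~\ref{T: joint}, two are held fixed and three
are rotated. Theorem~\ref{T: kernel} then determines the off-diagonal part
of $X$. The diagonal needs a separate argument, in which the same five
indices are split as one fixed index and two pairs.
Subsection~\ref{SS: conditioning} prepares that argument,
Subsection~\ref{SS: real} treats real matrices, and
Subsection~\ref{SS: hermitian} treats Hermitian matrices.
Subsection~\ref{SS: extensions} proves the corollaries.

\subsection{Conditioning on fixed indices}\label{SS: conditioning}

The following lemma computes the square of a conditional expectation by
doubling the free indices. This device is standard for graph limits
\cite{lovaszszegedy11}, and a version of it underlies the four-coordinate
theorem of \cite{newmanG}.

\begin{lemma}\label{L: rooted}
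Let $X$ be a real or complex matrix of the form \eqref{E: AH_joint}, and let
$J,B,B'\subset\N$ be disjoint finite sets with $|B|=|B'|$. Let $U$ be a
unitary matrix acting only on the indices in $B$, and suppose that
conjugation by $U$ preserves the law of the submatrix indexed by
$J\cup B\cup B'$. Let $\phi$ be a bounded measurable function of the entries
$X_{ij}$ with $i,j\in J\cup B$, not both in $J$. Then
\begin{equation*}
    \EE\bigl[\phi(UXU^*)\bigm|\alpha,(\xi_j)_{j\in J}\bigr]
    =\EE\bigl[\phi(X)\bigm|\alpha,(\xi_j)_{j\in J}\bigr]
    \quad\text{almost surely}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\Psi=\phi(UXU^*)-\phi(X)$, and let $\Psi'$ be the same expression with
the indices in $B$ replaced by those in $B'$. Given $\alpha$ and
$(\xi_j)_{j\in J}$, the variables $\Psi$ and $\Psi'$ are iid. The entries on
which $\Psi'$ depends are unchanged under conjugation by $U$, so the
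hypothesis gives $\EE[\Psi\overline{\Psi'}]=0$. The left-hand side is the
mean square modulus of the conditional expectation of $\Psi$.
\end{proof}

\subsection{From a \texorpdfstring{$5\times5$}{5x5} corner to the full
matrix}\label{SS: real}

Let $X$ be a real matrix of the form \eqref{E: AH_joint} with $X^{5,5}$
invariant.

\begin{lemma}\label{L: offdiagonal}
For almost every $\alpha$ there are a kernel $K\in L^2(I^2)$ and real
numbers $\sigma,\sigma'$ with the following properties.
\begin{enumerate}
\item[(a)] The closure $H$ of $\ran\sK+\ran\sK^*$ is a Gaussian space, and
    $K\in H\otimes H$.
\item[(b)] Given $\alpha$ and $(\xi_i)_{i\geq1}$, the entries $X_{ij}$ with
    $i\neq j$ have the joint law of
    $K(\xi_i,\xi_j)+\sigma G_{ij}+\sigma'G_{ji}$, where the $G_{ij}$ are
    independent standard Gaussian variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_{x,y}$ be the law on $\R^2$ of
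$(f(\alpha,x,y,\zeta),f(\alpha,y,x,\zeta))$ for uniform $\zeta$. Given
$\alpha,\xi_1,\xi_2$, the vectors $(X_{1j},X_{j1},X_{2j},X_{j2})$ with
$j\geq3$ are iid with law $R_{\xi_1,\xi_2}$. Conjugation by a rotation of
the indices $3,4,5$ rotates the first three of these vectors. By
Lemma~\ref{L: vector_three}, $R_{\xi_1,\xi_2}$ is almost surely centered
Gaussian. Since $P_{y,x}$ is the image of $P_{x,y}$ under the exchange of
the two coordinates, the column laws are centered Gaussian as well.

Theorem~\ref{T: kernel} with $q=2$ gives
$P_{x,y}=\cN((K_1(x,y),K_2(x,y)),\Gamma)$ for almost every $\alpha$. The
exchange symmetry gives $K_2(x,y)=K_1(y,x)$ and $\Gamma_{11}=\Gamma_{22}$.
Put $K=K_1$. The ranges of $\sK=\sK_1$ and $\sK^*=\sK_2$ lie in a common
Gaussian space, which with Lemma~\ref{L: hs}(a) proves (a). For (b), choose
$\sigma,\sigma'$ with $(\sigma\pm\sigma')^2=\Gamma_{11}\pm\Gamma_{12}$.
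\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: joint}(a)]
For a real $3\times3$ matrix $T$ with $T_{11}=0$, put
\begin{equation*}
    \Phi_x(T):=\EE\Bigl[\exp\Bigl(i\sum_{j,l\leq3}T_{jl}X_{jl}\Bigr)
        \Bigm|\alpha,\ \xi_1=x\Bigr].
\end{equation*}
Apply Lemma~\ref{L: rooted} with $J=\{1\}$, $B=\{2,3\}$ and $B'=\{4,5\}$ to
a countable dense set of pairs $(U,T)$, and use continuity. For almost every
$(\alpha,x)$ we obtain
\begin{equation}\label{E: rooted}
    \Phi_x(UTU^{\mathsf T})=\Phi_x(T)
    \quad\text{for all such $T$ and all }U\in\{1\}\oplus O(2).
\end{equation}
Fix $\alpha$ for which Lemma~\ref{L: offdiagonal} applies and
\eqref{E: rooted} holds for almost every $x$. We condition on it and drop it
from the notation.

Write $K(x,y)=\sum A_{kl}u_k(x)u_l(y)$ in an orthonormal basis of $H$. Let
$\widetilde X$ be the matrix \eqref{E: model} with $c=0$ and
$g_{ik}=u_k(\xi_i)$, the series converging in mean square. A rotation of the
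indices preserves the joint law of $(G_{ij})$ and $(g_{ik})$, and fixes
$(\delta_{ij})$. Hence $\widetilde X$ is jointly rotatable, and its
conditional characteristic function $\widetilde\Phi_x$ also satisfies
\eqref{E: rooted}. By Lemma~\ref{L: offdiagonal}, the off-diagonal entries
of $X$ and $\widetilde X$ have the same conditional law given $(\xi_i)$. We
must compare the diagonals.

Let $\cH$ be the $\sigma$-field on $I$ generated by $H$. For $a\in\R$ put
\begin{equation*}
    \varphi_a:=\EE\bigl[e^{iah}\bigm|\cH\bigr],\qquad
    \widetilde\varphi_a(y)
        :=\EE\bigl[e^{ia\widetilde X_{11}}\bigm|\xi_1=y\bigr].
\end{equation*}
Both are $\cH$-measurable functions on $I$. Their integrals $F(a)$ and
$\widetilde F(a)$ are the characteristic functions of $X_{11}$ and
$\widetilde X_{11}$. If $\lambda_k$ are the eigenvalues of
$(A+A^{\mathsf T})/2$, then $\sum\lambda_k^2<\infty$ and
\begin{equation}\label{E: F}
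    \widetilde F(a)=e^{-(\sigma+\sigma')^2a^2/2}
        \prod_ke^{-ia\lambda_k}(1-2ia\lambda_k)^{-1/2}\neq0.
\end{equation}
Define
\begin{equation*}
    S(x,y):=K(x,y)+K(y,x),\qquad D(x,y):=K(x,y)-K(y,x),
\end{equation*}
and let $\cW_x$ be the span of $S(x,\cdot)$ and $D(x,\cdot)$. For almost
every $x$ it is a subspace of $H$.

We use only those $T$ whose lower right $2\times2$ block is symmetric, say
$\left(\begin{smallmatrix}a&b\\b&a'\end{smallmatrix}\right)$. This class is
preserved by the rotations in \eqref{E: rooted}. Put
$w=T_{12}K(x,\cdot)+T_{21}K(\cdot,x)$ and
$w'=T_{13}K(x,\cdot)+T_{31}K(\cdot,x)$, which can be arbitrary elements of
$\cW_x$. Integrating out the Gaussian noise gives
\begin{equation}\label{E: formula}
    \Phi_x(T)=\kappa(T)\iint\varphi_a(y)\,\varphi_{a'}(z)\,
        e^{i(w(y)+w'(z)+bS(y,z))}\,dy\,dz,
\end{equation}
where $\kappa(T)>0$ is the contribution of the noise. We could replace
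$e^{iah}$ by $\varphi_a$ here because the exponential factor is
$\cH\otimes\cH$-measurable. The same formula, with the same $\kappa(T)$ and
with $\widetilde\varphi$ in place of $\varphi$, holds for
$\widetilde\Phi_x$. In what follows $x$ lies in a set of full measure that
does not depend on $T$.

\smallskip
\textit{Step 1: the diagonals agree against $\cW_x$ up to a phase.}
If $a=a'=0$, then $\Phi_x(T)=\widetilde\Phi_x(T)$. Rotation by $\pi/4$ turns
the block $\diag(a,-a)$ into a block with zero diagonal. So the two
functions also agree when the block is $\diag(a,-a)$. Taking $w'=0$, we get
\begin{equation*}
    F(-a)\int_I\varphi_ae^{iw}\,dy
    =\widetilde F(-a)\int_I\widetilde\varphi_ae^{iw}\,dy.
\end{equation*}
The case $w=0$ gives $|F|=|\widetilde F|$. Thus $\chi:=F/\widetilde F$ is
continuous with modulus one, $\widetilde F(-a)/F(-a)=\chi(a)$, and
\begin{equation}\label{E: phase}
    \int_I\varphi_ae^{iw}\,dy=\chi(a)\int_I\widetilde\varphi_ae^{iw}\,dy
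    \quad\text{for all $a\in\R$ and $w\in\cW_x$}.
\end{equation}

\smallskip
\textit{Step 2: the phase is a shift.}
Let the first row and column of $T$ vanish. In \eqref{E: formula}, apply
\eqref{E: phase} to the integral in $y$, using $bS(\cdot,z)\in\cW_z$, and
then to the integral in $z$, using $bS(y,\cdot)\in\cW_y$. This gives
\begin{equation*}
    \Phi_x(T)=\chi(a)\chi(a')\,\widetilde\Phi_x(T).
\end{equation*}
For the block $\diag(a,a')$ we have
$\widetilde\Phi_x(T)=\widetilde F(a)\widetilde F(a')\neq0$, and rotation by
$\pi/4$ makes both diagonal entries equal to $(a+a')/2$. Invariance of
$\Phi_x$ and $\widetilde\Phi_x$ therefore gives
$\chi(a)\chi(a')=\chi((a+a')/2)^2$. As $\chi(0)=1$, the right-hand side
equals $\chi(a+a')$. Hence $\chi(a)=e^{ica}$ for some $c\in\R$.

Add $c\,\delta_{ij}$ to $\widetilde X$, and keep the same notation. All the
properties used above persist, and \eqref{E: phase} now holds with
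$\chi=1$. Put $\Delta_a:=\varphi_a-\widetilde\varphi_a$.

\smallskip
\textit{Step 3: the diagonals agree against all of $H$.}
If $b=0$, the integral in \eqref{E: formula} factorizes, and
\eqref{E: phase} gives $\Phi_x(T)=\widetilde\Phi_x(T)$. Every symmetric
block can be diagonalized by a rotation, so this equality holds for all $b$.
Take $a'=0$, $w=D(x,\cdot)$ and $w'=tS(x,\cdot)$, and integrate over $z$.
Since $H$ is Gaussian,
\begin{equation*}
    \int_I\Delta_a(y)\,e^{iD(x,y)}
        \exp\Bigl(-\tfrac12\norm{tS(x,\cdot)+bS(y,\cdot)}^2\Bigr)\,dy=0
    \quad\text{for all }t,b\in\R.
\end{equation*}
Let $S_2(x,y):=\ip{S(x,\cdot)}{S(y,\cdot)}$. This is the kernel of
$\mathsf S^2$, and it lies in $H\otimes H$. Expand the square, cancel the
factor that does not depend on $y$, and put $t=-\tau/b$ with $\tau\in\R$.
We obtain
\begin{equation*}
    \int_I\Delta_a(y)
    \exp\Bigl(iD(x,y)+\tau S_2(x,y)-\tfrac12b^2\norm{S(y,\cdot)}^2\Bigr)\,dy
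    =0,\qquad b\neq0.
\end{equation*}
The function $\Delta_a$ is bounded and $S_2(x,\cdot)$ is Gaussian. We may
therefore let $b\to0$ by dominated convergence, and the resulting integral
is an entire function of $\tau$. Evaluating it at $\tau=i$ gives
\begin{equation}\label{E: Lambda}
    \int_I\Delta_a(y)\,e^{i\Lambda(x,y)}\,dy=0
    \quad\text{for almost every }x,\qquad\Lambda:=D+S_2.
\end{equation}

The kernel $\Lambda$ lies in $H\otimes H$, and its operator is
$\mathsf D+\mathsf S^2$. Suppose that $v\in H$ and
$(\mathsf D+\mathsf S^2)v=0$. As $\mathsf D$ is antisymmetric, pairing with
$v$ gives $\mathsf Sv=0$, and then $\mathsf Dv=0$. So $\sK v=\sK^*v=0$, and
$v=0$ by the definition of $H$. The adjoint of $\mathsf D+\mathsf S^2$ thus
has dense range in $H$. By Lemma~\ref{L: hs}(c), the law of
$\Lambda(x,\cdot)$ has support $H$. By continuity, \eqref{E: Lambda} gives
$\int\Delta_ae^{iw}\,dy=0$ for every $w\in H$. Since $\Delta_a$ is
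$\cH$-measurable, uniqueness of Fourier transforms yields $\Delta_a=0$.

\smallskip
Finally, let $T$ be any real $n\times n$ matrix. As in \eqref{E: formula},
\begin{equation*}
    \EE\exp\Bigl(i\sum_{j,l\leq n}T_{jl}X_{jl}\Bigr)
    =\kappa(T)\int_{I^n}\prod_{j\leq n}\varphi_{T_{jj}}(x_j)
        \exp\Bigl(i\sum_{j\neq l}T_{jl}K(x_j,x_l)\Bigr)\,dx,
\end{equation*}
and likewise for $\widetilde X$ with $\widetilde\varphi$. We have shown that
$\varphi_a=\widetilde\varphi_a$ for every $a$. So the conditional law of $X$
is that of \eqref{E: model}, which is jointly rotatable. Averaging over
$\alpha$ completes the proof.
\end{proof}

\subsection{Hermitian matrices}\label{SS: hermitian}

\begin{proof}[Proof of Theorem~\ref{T: joint}(b)]
Let $Z$ be the Hermitian matrix, represented as in \eqref{E: AH_joint}. The
real matrix $X=\re Z+\im Z$ has symmetric part $\re Z$ and antisymmetric
part $\im Z$. The correspondence between $Z$ and $X$ is therefore bijective
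and commutes with orthogonal conjugation. By part (a), the law of $Z$ is
invariant under conjugation by every $O(n)$.

The group $U(n)$ is generated by $O(n)$ and the diagonal unitary matrices.
By exchangeability, it suffices to show that $\EE e^{i\tr(TZ)}$ is unchanged
when $Z$ is conjugated by $U=\diag(e^{i\theta},1,\ldots,1)$, for every
Hermitian $n\times n$ matrix $T$ with $n\geq3$. The real and imaginary parts
of $(T_{1j})_{2\leq j\leq n}$ span a space of dimension at most two. After
an orthogonal transformation of the indices $2,\ldots,n$, which commutes
with $U$, we may assume that $T_{1j}=0$ for $j>3$.

Write $\tr(TZ)=\ell(Z)+\ell'(Z)$, where $\ell$ collects the terms from the
first row and column. Then $\ell'(UZU^*)=\ell'(Z)$. Condition on $\alpha$
and on all the variables $\xi_j,\zeta_{\{j,l\}}$ with $j,l\geq2$, which
determine $\ell'(Z)$. The conditional expectations of $e^{i\ell(Z)}$ and
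$e^{i\ell(UZU^*)}$ are the same as those given $\alpha,\xi_2,\xi_3$. They
agree by Lemma~\ref{L: rooted} with $J=\{2,3\}$, $B=\{1\}$ and $B'=\{4\}$.
This proves the required invariance.
\end{proof}

\begin{example}\label{Ex: three}
Let $G$ be an infinite GOE or GUE matrix, and let
$\varepsilon_0,\varepsilon_1,\ldots$ be iid uniform signs independent of
$G$. Put
\begin{equation*}
    Z_{ii}=G_{ii},\qquad
    Z_{ij}=\varepsilon_0\varepsilon_i\varepsilon_j
        \operatorname{sgn}(\re G_{ij})\,G_{ij}\quad(i\neq j).
\end{equation*}
This matrix is jointly exchangeable. The three signs
$\varepsilon_0\varepsilon_i\varepsilon_j$ with $1\leq i<j\leq3$ are
independent and uniform, so $Z^{3,3}$ has the invariant law of $G^{3,3}$.
However, $X=\re Z$ satisfies $X_{12}X_{23}X_{34}X_{41}>0$ almost surely.
Rotating the indices $1$ and $3$ by $\pi/4$ turns this product into
$\frac14(X_{23}^2-X_{12}^2)(X_{34}^2-X_{14}^2)$, which is negative with
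probability $\frac12$. Hence $Z^{4,4}$ is not invariant.
\end{example}

\subsection{Extensions of invariant laws}\label{SS: extensions}

\begin{proof}[Proof of Corollary~\ref{C: rigidity}]
Let the law of $X$ be an extension of $Q$. By exchangeability $X$ is almost
surely real symmetric, respectively Hermitian. By Theorem~\ref{T: joint},
all its square corners are invariant. If $T$ is a matrix of the same kind
with eigenvalues $t_1,\ldots,t_n$, then diagonalizing $T$ gives
\begin{equation*}
    \EE e^{i\tr(TX)}=\EE e^{i\sum_jt_jX_{jj}}.
\end{equation*}
This proves (a).

In (b), let $\eta$ be the directing measure of the diagonal. For bounded
measurable $\phi$, the variance of $\int\phi\,d\eta$ equals
$\operatorname{Cov}(\phi(X_{11}),\phi(X_{22}))=0$. So the diagonal is iid
with a marginal prescribed by $Q$, and (a) applies.

In (c), each entry of $X^{(N)}$ is tight by exchangeability. Every
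subsequence thus has a further subsequence that converges in
finite-dimensional distributions. The limit is an extension of $Q$, and it
is unique by (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: wishart}]
The Wishart law is $O(k)$-invariant, and its diagonal entries are
independent with characteristic function $(1-2ia)^{-\nu/2}$. If $\nu$ is an
integer, the law of $(\sum_{l\leq\nu}g_{il}g_{jl})_{i,j}$ is an extension,
and it is unique by Corollary~\ref{C: rigidity}(b).

Conversely, an extension has an iid diagonal, as in the preceding proof. So
for almost every $\alpha$ the conditional characteristic function of
$X_{11}$ is $(1-2ia)^{-\nu/2}$. By Theorem~\ref{T: joint}(a), it is also
$e^{ica}$ times the function in \eqref{E: F}. Raising both expressions to
the power $-2$ gives
\begin{equation*}
    (1-2ia)^\nu
    =e^{-2ica+(\sigma+\sigma')^2a^2}
        \prod_j(1-2ia\lambda_j)e^{2ia\lambda_j},\qquad a\in\R.
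\end{equation*}
The right-hand side is entire because $\sum\lambda_j^2<\infty$. Hence $\nu$
is an integer.
\end{proof}

\section{Sharpness and failure for tensors}\label{S: obstructions}

In a real matrix, the latent vector of a row is tested against one latent
column vector at a time, and these vectors fill out the whole latent space.
In a tensor of order three, the latent variable of an index may itself be a
matrix. A finite corner then tests it only against matrices of bounded rank.
The counterexamples of this section hide a non-Gaussian law behind that
restriction.

\subsection{A law that is Gaussian in all singular directions}

We equip $\R^{N\times N}$ with the Frobenius inner product and norm
$|\cdot|$. The next lemma is an instance of the known failure of the
Cram\'er--Wold theorem for directions lying in an algebraic hypersurface;
see \cite{bmr97,mp12} for constructions of this type.

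\begin{lemma}\label{L: singular}
For every $N\geq2$ there is a law $\mu_N$ on $\R^{N\times N}$, with finite
moments of all orders, such that a matrix $M$ with law $\mu_N$ has the
following properties.
\begin{enumerate}
\item[(a)] If $T$ is singular, then $\ip{T}{M}$ has law $\cN(0,|T|^2)$.
\item[(b)] If $T$ is invertible, then the sum of $\ip{T}{M}$ and an
    independent Gaussian variable is never Gaussian.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(\det T)^2e^{-|T|^2/4}$ is real and even, and it vanishes at
$T=0$. It is therefore the Fourier transform of a function
$p(x)e^{-|x|^2}$ with integral zero, where $p$ is a real polynomial. This
function is bounded in modulus by a multiple of the standard Gaussian
density. For small $\varepsilon>0$,
\begin{equation*}
    \widehat\mu_N(T):=e^{-|T|^2/2}+\varepsilon(\det T)^2e^{-|T|^2/4}
\end{equation*}
is thus the characteristic function of a law with all moments finite, and
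(a) holds. If $T$ is invertible, then $\widehat\mu_N(tT)$ is asymptotic to
$\varepsilon(\det T)^2t^{2N}e^{-t^2|T|^2/4}$ as $t\to\infty$. It is
consequently not a quotient of two Gaussian characteristic functions, which
proves (b).
\end{proof}

\subsection{The exact threshold for vector entries}

\begin{proof}[Proof of Theorem~\ref{T: separate}(b)]
Sufficiency follows from part (a), since subcorners of a spherical corner
are spherical. For necessity we may assume, after transposing, that
$n<\max(3,q)$.

Suppose that $n\leq2$. Let $Z$ be the nonrotatable sequence of
Theorem~\ref{T: sequences}, and let $(g_i)$ be an independent iid standard
Gaussian sequence. Put $X_{ij}=g_iZ_je_1$, where $e_1,\ldots,e_q$ is the
standard basis of $\R^q$. This matrix is separately exchangeable and
$X^{m,n}$ is spherical. Since $g_1\neq0$ almost surely, the first row is not
rotatable.

Suppose that $n<q$. Let $M_i$ have law $\mu_q$ and let $b_j$ be standard
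Gaussian in $\R^q$, all independent, and put $X_{ij}=M_ib_j$. This matrix is
separately exchangeable. For vectors $T_{ij}\in\R^q$,
\begin{equation*}
    \sum_{i\leq m,\,j\leq n}\ip{T_{ij}}{X_{ij}}
    =\sum_{i\leq m}
        \Bigl\langle\sum_{j\leq n}T_{ij}b_j^{\mathsf T},M_i\Bigr\rangle.
\end{equation*}
Each matrix $\sum_{j\leq n}T_{ij}b_j^{\mathsf T}$ has rank at most $n<q$. By
Lemma~\ref{L: singular}(a), the law of $X^{m,n}$ does not change if the
$M_i$ are replaced by standard Gaussian matrices. Hence it is spherical. On
the other hand,
\begin{equation*}
    Y_i:=\sum_{j\leq q}\ip{e_j}{X_{ij}}=\ip{B}{M_i},
    \qquad B:=\sum_{j\leq q}e_jb_j^{\mathsf T},
\end{equation*}
and $B$ is almost surely invertible. By Lemma~\ref{L: singular}(b), the
directing measure of $(Y_i)$ is not Gaussian. So $(Y_i)$ is not rotatable,
and $X$ is not separately rotatable.
\end{proof}

\begin{remark}\label{R: kernel_sharp}
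The same example shows that Theorem~\ref{T: kernel} is sharp. For $q\geq2$,
realize $M\sim\mu_q$ and a standard Gaussian vector $b$ as functions on $I$.
The kernel $P_{x,y}=\delta_{M(x)b(y)}$ is $(q-1)$-Gaussian. It is not
bilinear Gaussian, since the entries of $M$ would all lie in the Gaussian
space $H$. For $q=1$, let $g$ be a standard Gaussian variable on $I$. Then
$\frac12(\delta_{g(x)g(y)}+\delta_{-g(x)g(y)})$ is $1$-Gaussian and not
bilinear Gaussian.
\end{remark}

\subsection{Tensors of order at least three}

\begin{proof}[Proof of Theorem~\ref{T: tensor}]
For $i\geq1$, $N\geq2$ and $4\leq l\leq d$, take independent standard
Gaussian matrices $M_i^N\in\R^{N\times N}$, vectors $a_i^N,b_i^N\in\R^N$ and
scalars $g_{l,i}$. Define
\begin{equation*}
    X^\circ_{i_1\cdots i_d}
    :=\sum_{N\geq2}2^{-N}\,
        (a^N_{i_2})^{\mathsf T}M^N_{i_1}b^N_{i_3}\prod_{l=4}^dg_{l,i_l}.
\end{equation*}
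The series converges absolutely almost surely, since
$\EE|(a^N_j)^{\mathsf T}M^N_ib^N_k|\leq N$. A rotation in one index position
acts linearly on one independent family of iid Gaussian variables. Hence
$X^\circ$ is separately rotatable, and it is dissociated by construction.

Fix $n$ and put $N=n+1$. Define $X$ by the same formula, except that for
this one value of $N$ the matrices $M_i^N$ have law $\mu_N$. Then $X$ is
dissociated and separately exchangeable. Consider a linear form in the
$n$-corner of $X$, and condition on all variables other than the $M_i^N$.
The form is then a constant plus $\sum_{i\leq n}\ip{T_i}{M_i^N}$, where the
columns of each $T_i$ lie in the span of $a_1^N,\ldots,a_n^N$. Each $T_i$ is
singular. By Lemma~\ref{L: singular}(a), the $n$-corners of $X$ and
$X^\circ$ have the same law.

For $i>N$ put
\begin{equation*}
    Y_i:=\sum_{j\leq N}X_{ij\cdots j},\qquad
    B:=2^{-N}\sum_{j\leq N}a_j^N(b_j^N)^{\mathsf T}\prod_{l=4}^dg_{l,j}.
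\end{equation*}
The matrix $B$ is almost surely invertible. Condition on all variables with
subscript $j\leq N$. The $Y_i$ are then iid, and $Y_i$ is the sum of
$\ip{B}{M_i^N}$ and an independent Gaussian variable. By
Lemma~\ref{L: singular}(b), their directing measure is not Gaussian. So
$(Y_i)_{i>N}$ is not rotatable, and $X$ is not separately rotatable.

For the symmetric statement, let $\overline X{}^\circ$ and $\overline X$ be
the averages of $X^\circ$ and $X$ over the $d!$ permutations of the index
positions. Both are symmetric, dissociated and jointly exchangeable. Their
$n$-corners have the same law, and $\overline X{}^\circ$ is jointly
rotatable. For $i>N$ put
$\overline Y_i:=\sum_{j\leq N}\overline X_{ij\cdots j}$. Under the same
conditioning these variables are iid. Each is $\frac1d\ip{B}{M_i^N}$ plus a
linear form in the Gaussian variables with subscript $i$, and is therefore
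not Gaussian. Hence $(\overline Y_i)_{i>N}$ is not rotatable. If
$\overline X$ were jointly rotatable, rotations of the indices larger than
$N$ would preserve the law of this sequence, a contradiction.
\end{proof}

\end{document}
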